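\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Ex{{\mathbb E}}
\def\tra{{\mathrm{T}}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Row sums in equivalence classes of Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which row sums can be obtained from an Hadamard matrix by negating rows and columns. For every Hadamard order $h$, we construct Hadamard matrices of orders $n=2^th$ whose row sums, under all negations, obey the large deviation bounds of Gaussian vectors. In particular, these matrices cannot be made even approximately regular. In every equivalent matrix, each value of size comparable to $\sqrt n$ is the sum of only $o(n)$ rows, some row sum exceeds $1.3\sqrt n$ in absolute value, and the excess is at most $(\sqrt{15}/4+o(1))n^{3/2}$. In the opposite direction, we show that the Paley matrices of both types admit every limiting distribution of row sums with the correct second moment. Hence, over all finite fields of odd order, they can be transformed to have excess $(1-o(1))n^{3/2}$.
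\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}
A square matrix $H$ of order $n$ with entries $\pm1$ is an {\it Hadamard matrix} if $HH^\tra=nI_n$. The matrices obtained from $H$ by permuting and negating rows and columns are said to be {\it equivalent} to $H$. Up to order and signs, their row sums are the entries of the vectors $Hx$ with $x\in\{\pm1\}^n$. By orthogonality, the row sums $r_1,\ldots,r_n$ of an Hadamard matrix satisfy
\begin{equation}\label{eq:pars}
r_1^2+\cdots+r_n^2=n^2.
\end{equation}
The matrix is {\it regular} if every $r_i$ equals $\sqrt n$, and {\it biregular} if the $r_i$ take two nonnegative values. Its {\it excess} is $E(H)=r_1+\cdots+r_n$. Let $E^\ast(H)$ be the largest excess of a matrix equivalent to $H$. The following bounds are classical.

\begin{proposition}{\em (\cite{B})}\label{prop:best}
Every Hadamard matrix $H$ of order $n$ satisfies
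\[
(\sqrt{2/\pi}-o(1))\,n^{3/2}\le E^\ast(H)\le n^{3/2}.
\]
The upper bound is attained if and only if $H$ is equivalent to a regular matrix.
\end{proposition}

Hirasaka, Momihara and Suda~\cite{HMS} asked which Hadamard matrices can be transformed to be regular or biregular. They transformed certain Paley matrices into biregular matrices with maximum excess. A theorem of Schmidt~\cite{Sch} implies that all Sylvester matrices have $E^\ast(H)=(1-o(1))n^{3/2}$. Craigen and Kharaghani~\cite{CK} studied equivalence classes with small excess in particular orders. These works leave a basic question open: in large orders, can anything other than \eqref{eq:pars} restrict the distribution of the numbers $r_i/\sqrt n$ within an equivalence class?

Our main theorem shows that there can be very strong restrictions. Let $Z$ be a standard normal random variable. For a bounded continuous function $\psi$, put
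\[
\Gamma(\psi)=\sup_{v\ge0}\Ex\,\psi(\sqrt v\,Z).
\]
The next two theorems are proved in Section~\ref{sec:tree}.

\begin{theorem}\label{thm:main1}
Let $h$ be the order of an Hadamard matrix. There are Hadamard matrices $H_t$ of orders $n=2^th$ such that, for every bounded continuous function $\varphi:\R\to\R$,
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\ \max_{x\in\{\pm1\}^n}\ \frac1n\sum_{i=1}^n\varphi\Big(\frac{(H_tx)_i}{\sqrt n}\Big)\le\log2+\log\Gamma(e^{\varphi}).
\end{equation}
\end{theorem}

Inequality \eqref{eq:main} is what Markov's inequality and a union bound would give if each of the $2^n$ vectors $H_tx/\sqrt n$ had independent centered Gaussian entries. Some allowance for the variance is necessary, since $Hx$ has a single nonzero entry when $x$ is a row of $H$. Particular choices of $\varphi$ give the following.

\begin{theorem}\label{thm:main2}
Let $0<\varepsilon<1$ and let $t$ be sufficiently large. Then every matrix $H$ equivalent to $H_t$ has the following properties:
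\begin{enumerate}
\item[(1)] no integer $r$ with $|r|\ge\varepsilon\sqrt n$ is the sum of more than $\varepsilon n$ rows of $H$;
\item[(2)] some row sum of $H$ has absolute value greater than $1.3\sqrt n$;
\item[(3)] $E(H)\le(\sqrt{15}/4+\varepsilon)\,n^{3/2}$, where $\sqrt{15}/4=0.9682\ldots$.
\end{enumerate}
\end{theorem}

Thus $H_t$ is not equivalent to a regular matrix, even if $n$ is a power of $4$. By (1) and \eqref{eq:pars}, an equivalent matrix that is biregular, or has a bounded number of distinct row sums, has excess $o(n^{3/2})$.

Theorem~\ref{thm:main2} also bears on three related problems. First, the {\it discrepancy} $\min_x\max_i|(Ax)_i|$ of a $\pm1$-matrix $A$ of order $n$ is $O(\sqrt n)$ by Spencer's theorem~\cite{Sp}. It was conjectured in \cite{BKMR} that it can exceed $(1+c)\sqrt n$ for a fixed $c>0$ and arbitrarily large $n$. Reis and Song~\cite{RS} proved this with a small $c$, by replacing a $2^{-22}$ fraction of the columns of an Hadamard matrix with random columns. Part (2) gives $c=0.3$, with Hadamard matrices. Second, by (2), the binary code formed by the rows of $\pm H_t$ has covering radius less than $n/2-0.65\sqrt n$, and $H_t$ has no bent sequence in the sense of \cite{SL}. Third, the value of the Gale--Berlekamp switching game is $G_n=\min_A\max_{x,y}y^\tra Ax$, where all entries are $\pm1$. The best upper bound that we have found in the literature is $(1+o(1))n^{3/2}$; see \cite{BS,PR}. Finitely many choices $h=12^i$ provide an order $2^th$ in $[n,(1+\varepsilon)n]$ for every large $n$. Passing to submatrices in (3) therefore gives
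\[
\limsup_{n\to\infty}G_n/n^{3/2}\le\sqrt{15}/4.
\]

We next turn to the matrices treated in \cite{HMS}. Let $q$ be an odd prime power, $\eta$ the quadratic character of $\F_q$, and $Q=(\eta(j-i))_{i,j\in\F_q}$. The {\it Paley matrix} over $\F_q$ is
\begin{equation}\label{eq:paley}
\begin{pmatrix}-1&{\bf 1}^\tra\\ {\bf 1}&Q+I\end{pmatrix}
\quad\mbox{or}\quad
\begin{pmatrix}
1&-1&{\bf 1}^\tra&{\bf 1}^\tra\\
-1&-1&{\bf 1}^\tra&-{\bf 1}^\tra\\
{\bf 1}&{\bf 1}&Q+I&Q-I\\
{\bf 1}&-{\bf 1}&Q-I&-Q-I
\end{pmatrix},
\end{equation}
according as $q\equiv3$ or $1\pmod 4$. Maximum excess was reached in \cite{HMS} for $q=4m^2+4m+3$ and for $q=2m^2+2m+1$. In Section~\ref{sec:paley} we prove that, for all $q$, these matrices lie at the opposite extreme from $H_t$.

\begin{theorem}\label{thm:main3}
Let $\nu$ be a probability distribution on $[0,\infty)$ with second moment $1$. One can negate rows and columns of the matrices \eqref{eq:paley} so that the empirical distribution of $r_1/\sqrt n,\ldots,r_n/\sqrt n$ converges weakly to $\nu$ as $q\to\infty$ through all odd prime powers. In particular, the Paley matrices satisfy $E^\ast(H)=(1-o(1))n^{3/2}$.
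\end{theorem}

Problem~7.2 of \cite{HMS} asks whether the second matrix in \eqref{eq:paley} can be made regular when $q=2m^2-1$. Theorem~\ref{thm:main3} shows that this is possible to first order. It does not decide the exact question.

We outline the proof of Theorem~\ref{thm:main1}. We run Sylvester's doubling construction with an independent random signed permutation at each node. By the central limit theorem, an input vector is very likely to become, at some level, the sum of a Gaussian vector and a sparse vector. The sparse part is the main difficulty. It may carry a positive share of the norm, and an Hadamard matrix may map it to a vector of constant modulus. In Section~\ref{sec:basic} we construct Hadamard matrices for which this never happens, and we place them at the leaves of the recursion.

Several ingredients come from earlier work. All our products are instances of Craigen's weaving~\cite{C,CK}, and Section~\ref{sec:basic} starts from Dillon's partial spread difference sets~\cite{D}. The number $\sqrt{15}/4$ is the first moment bound for a Haar random orthogonal matrix, as in the random orthogonal model of \cite{MPR}. We recall that randomized Sylvester recursions, analysed through empirical distributions, have also appeared in informal online work on Ivanisvili's MathOverflow question about quadratic forms with $\pm1$ coefficients, and we claim no novelty for the recursion itself. The use of Gauss sums with approximately prescribed arguments in Section~\ref{sec:paley} is in the spirit of \cite{Sch}.

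\section{Preliminaries}
\subsection{Flat matrices and sparse vectors}
For $u\in\R^n$ we write
\[
\av u=\frac1n\sum_iu_i,\qquad\|u\|=\av{u^2}^{1/2},\qquad\|u\|_\infty=\max_i|u_i|.
\]
Functions are applied to vectors entrywise. An orthogonal matrix $U$ of order $n$ is called {\it flat} if $\sqrt n\,U$ is an Hadamard matrix.

Label the coordinates of $\R^{km}$ by the pairs $(b,a)$ with $1\le b\le k$ and $1\le a\le m$. The $b$th {\it part} of $z\in\R^{km}$ is $z_b=(z_{(b,a)})_a\in\R^m$. The $a$th {\it cell} is the set of the $k$ coordinates $(b,a)$. If $A$ is flat of order $k$, then $A\otimes I_m$ acts as $A$ on each cell, and it increases $\|\cdot\|_\infty$ by a factor of at most $\sqrt k$. If $R_1,\ldots,R_k$ are flat of order $m$, then the {\it weave}
\[
\diag(R_1,\ldots,R_k)(A\otimes I_m)
\]
is flat, because it is orthogonal and its blocks are $A_{bb'}R_b$.

Let $\cS(N,B)$ be the set of vectors $u$ with at most $N$ nonzero entries and $\|u\|_\infty\le B$. The dimension will be clear from the context. To {\it round} a vector to $\rho\Z$ means to move each entry towards zero until it is a multiple of $\rho$.

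\begin{lemma}\label{lem:count}
Let $0<\rho\le1\le C$ and $0<N\le n$. At most $(6Cn/(\rho^2N))^{2N}$ vectors $u\in(\rho\Z)^n$ have $\|u\|^2\le C$ and at most $N$ nonzero entries.
\end{lemma}
\begin{proof}
The bound increases with $N$, so let $N$ be a positive integer. There are at most $(2en/N)^N$ choices for an $N$-set containing the support together with signs on it. The integers $|u_i|/\rho$ have sum at most $Cn/\rho^2$, which leaves at most $(2eCn/(\rho^2N))^N$ choices for them.
\end{proof}

\subsection{Random signs and empirical distributions}
Let $\sigma$ be uniform in $\{\pm1\}^n$, and let $\sigma^{(i)}$ be obtained from $\sigma$ by negating its $i$th entry.

\begin{theorem}{\em (\cite[Theorem~5.3]{BLM})}\label{thm:conc}
If $f:\{\pm1\}^n\to\R$ satisfies $\sum_i(f(\sigma)-f(\sigma^{(i)}))^2\le w$ everywhere, then $\Pr(f>\Ex f+\lambda)\le e^{-\lambda^2/w}$ for all $\lambda>0$.
\end{theorem}

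Lindeberg's replacement argument gives, for $|f'''|\le1$,
\begin{equation}\label{eq:lind}
\Big|\Ex f\Big(\sum_ic_i\sigma_i\Big)-\Ex f\Big(\Big(\sum_ic_i^2\Big)^{1/2}Z\Big)\Big|\le\sum_i|c_i|^3.
\end{equation}

For $u\in\R^n$, let $\mu_u$ be the law of $\pm u_i$, where the sign and the index are uniform. Let $W_2$ denote the quadratic Wasserstein distance. Sorting absolute values shows that for $u,w\in\R^n$ there is a signed permutation matrix $P$ with
\begin{equation}\label{eq:sort}
\|Pu-w\|\le W_2(\mu_u,\mu_w).
\end{equation}
For a symmetric law $\mu$, let $\mu^{(d)}$ be the law of $2^{-d/2}(X_1+\cdots+X_{2^d})$, where the $X_i$ are independent with law $\mu$. Put $A_2=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:types}
Let $n$ be even, let $u\in\R^n$, and suppose that $\mu_u$ is supported on $s$ points. Let $P$ be a uniform signed permutation matrix. Except with probability $2^{s^2}(n+1)^se^{-\rho^2n}$, both parts $w$ of $(A_2\otimes I_{n/2})Pu$ have $\mu_w$ within total variation distance $\rho$ of $\mu_u^{(1)}$.
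\end{lemma}
\begin{proof}
It suffices that the empirical law of the $n/2$ pairs in the cells of $Pu$ be within $\rho$ of $\mu_u\otimes\mu_u$. For a vector of $n$ independent samples from $\mu_u$, this fails with probability at most $2^{s^2}e^{-\rho^2n}$, by Hoeffding's inequality for each set of pairs of values. The vector $Pu$ is distributed as such a sample conditioned on having the same multiset of absolute values as $u$. This multiset is a most likely one among at most $(n+1)^s$ possibilities.
\end{proof}

\subsection{Characters of finite fields}
Multiplicative characters of $\F_q$ are extended by $\chi(0)=0$, and $G_q(\chi)$ denotes the Gauss sum. We use Katz's bound for hypergeometric sums.

\begin{theorem}{\em (\cite[Section~8.2 and Theorem~8.4.2]{K})}\label{thm:katz}
Let $s\ge1$, and let $\alpha_1,\ldots,\alpha_s,\beta_1,\ldots,\beta_s$ be multiplicative characters of $\F_q$ with $\alpha_i\ne\beta_j$ for all $i,j$. Then
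\[
\Big|\frac1{q-1}\sum_\chi\prod_{i=1}^sG_q(\chi\alpha_i)\overline{G_q(\chi\beta_i)}\Big|\le s\,q^{s-1/2}.
\]
\end{theorem}

The matrix $S=q^{-1/2}Q^\tra=\pm q^{-1/2}Q$ has operator norm $1$. For $\chi\notin\{1,\eta\}$, the expression of Jacobi sums by Gauss sums gives
\begin{equation}\label{eq:jac}
S\chi=J(\chi)\,\eta\chi,\qquad J(\chi)=q^{-3/2}G_q(\eta)G_q(\chi)\overline{G_q(\chi\eta)}.
\end{equation}
Here $|J(\chi)|=1$, and $J(\chi^{-1})=\overline{J(\chi)}$ because $S$ is real.

\section{Basic construction of flat matrices for sparse vectors}\label{sec:basic}
In this section we fix $0<\varepsilon<1$ and a finite set $\Psi$ of smooth functions $\psi:\R\to[0,1]$ whose first three derivatives are bounded by $1$ in absolute value. Implied constants depend only on $\varepsilon$ and $\Psi$. The functions $\psi_v(y)=\Ex\,\psi(y+\sqrt v\,Z)$ satisfy the same bounds, and $|\partial\psi_v/\partial v|\le1/2$. For an orthogonal matrix $U$, define
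\[
\Delta(U,u)=\max_{\psi\in\Psi}\ \sup_{v\ge0}\Big(\av{\psi_v(Uu)}-\Gamma(\psi)-\varepsilon(\|u\|^2+v)\Big).
\]
We use the following immediate properties without further comment.
\begin{enumerate}
\item[(i)] $\Delta(U,u)\le1-\varepsilon\|u\|^2$. Hence, in proving a nonnegative upper bound for $\Delta(U,u)$, we may assume that $\|u\|^2\le1/\varepsilon$.
\item[(ii)] If $\|u'\|\le\|u\|$, then $\Delta(U,u)\le\Delta(U,u')+\|u-u'\|$. In particular, rounding $u$ to $\rho\Z$ costs at most $\rho$.
\item[(iii)] If $V$ is orthogonal, then $\Delta(\diag(R_1,\ldots,R_k)V,u)\le\frac1k\sum_b\Delta(R_b,(Vu)_b)$.
\end{enumerate}
We say that $U$ is {\it $\theta$-good} on a set of vectors if $\Delta(U,u)\le\theta$ for all $u$ in the set, where always $\theta\ge0$. Our aim is the following proposition. It is essential that $\delta$ does not depend on $B$.

\begin{proposition}\label{prop:sparse}
There is $\delta>0$ such that, for every $B>0$ and every sufficiently large power $n$ of $4$, some flat matrix of order $n$ is $2\varepsilon$-good on $\cS(\delta n,B)$.
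\end{proposition}

\subsection{Two auxiliary lemmas}
For a given flat matrix $R$ of order $m$ and $z\in\R^{km}$, put $\Delta^\ast(z)=\frac1k\sum_b\Delta(R,z_b)$. Adding small entries with random signs hardly increases this quantity.

\begin{lemma}\label{lem:sign}
Let $n=km$ and $0<\lambda\le1$. Let $z,z'\in\R^n$ have disjoint supports, with $\|z'\|^2\le1/\varepsilon$ and $\|z'\|_\infty\le T$. For a uniform diagonal sign matrix $D$, the inequality
\[
\Delta^\ast(D(z+z'))\le\Delta^\ast(Dz)+2\lambda+\frac{T}{\varepsilon\sqrt m}
\]
fails with probability at most $(2|\Psi|/(\varepsilon\lambda))^k\exp(-\varepsilon\lambda^2n/(16T^2))$.
\end{lemma}
\begin{proof}
Condition on the signs outside the support of $z'$. Fix $\psi^b\in\Psi$ and $v_b\ge0$ for each $b$, and consider
\[
f=\frac1k\sum_b\av{\psi^b_{v_b}(R(Dz+Dz')_b)}
\]
as a function of the remaining signs. Since $R$ is flat, each entry of $R(Dz')_b$ is a sum of independent signs whose coefficients are at most $T/\sqrt m$ in absolute value, with variance $\|z_b'\|^2$. By \eqref{eq:lind},
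\[
\Ex f\le\frac1k\sum_b\av{\psi^b_{v_b+\|z_b'\|^2}(R(Dz)_b)}+\frac T{\varepsilon\sqrt m}.
\]
As $\|z_b+z_b'\|^2=\|z_b\|^2+\|z'_b\|^2$, it follows that
\[
\Ex f-\frac1k\sum_b\Big(\Gamma(\psi^b)+\varepsilon(\|z_b+z'_b\|^2+v_b)\Big)\le\Delta^\ast(Dz)+\frac T{\varepsilon\sqrt m}.
\]
By Taylor's formula and orthogonality, negating the sign at the coordinate $i$ changes $f$ by at most $(2|z_i'g_i|+2z_i'^2)/n$. Here $g$ is the image under $I_k\otimes R^\tra$ of the vector of first derivatives, so $\sum_ig_i^2\le n$. The squares of these changes have sum at most $16T^2/(\varepsilon n)$. By Theorem~\ref{thm:conc}, $f\le\Ex f+\lambda$ except with probability $\exp(-\varepsilon\lambda^2n/(16T^2))$.

In the definition of $\Delta$ it suffices to take $v\le1/\varepsilon$, and restricting $v$ to multiples of $\lambda$ loses at most $\lambda$. A union bound over the resulting choices of $(\psi^b,v_b)_b$ finishes the proof.
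\end{proof}

We next treat very sparse vectors.

\begin{lemma}\label{lem:base}
There is $\gamma>0$ such that, for every sufficiently large power $m$ of $4$, some flat matrix of order $m$ is $\varepsilon$-good on $\cS(m^\gamma,\gamma\sqrt m)$.
\end{lemma}
\begin{proof}
By the method of moments and compactness, there are $r\ge1$ and $\kappa>0$ with the following property. If $0\le w\le1/\varepsilon$ and the first $r$ moments of a random variable $X$ are within $\kappa$ of those of $\sqrt wZ$, then $\Ex F(X)\le\Ex F(\sqrt wZ)+\varepsilon$ for all $1$-Lipschitz $F:\R\to[0,1]$.

Write $m=q^2$, and let $L_0,\ldots,L_q$ be the one-dimensional subspaces of $\F_q^2$. Take independent uniform signs $\sigma_0,\ldots,\sigma_q$. Put $f(0)=1$ and $f=\sigma_i$ on $L_i\setminus\{0\}$. For distinct $a_1,\ldots,a_p\in\F_q^2$ with $1\le p\le r$, consider
\begin{equation}\label{eq:corr}
\frac1m\sum_{x\in\F_q^2}f(x+a_1)\cdots f(x+a_p).
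\end{equation}
For all but $r^2q$ values of $x$, the points $x+a_j$ are nonzero and lie on different $L_i$. So \eqref{eq:corr} has expectation at most $r^2/q$ in absolute value. Negating one $\sigma_i$ changes it by at most $2r/q$. By Theorem~\ref{thm:conc}, all the averages \eqref{eq:corr} are at most $m^{-1/5}$ in absolute value, except with probability $2rm^r\exp(-q^{1/5}/(32r^2))$. Since $\sum_i\sigma_i=1$ has probability at least $1/(q+2)$, we may fix signs with both properties. Then $f=\sum_i\sigma_i1_{L_i}$. Each nontrivial additive character of $\F_q^2$ is trivial on exactly one $L_i$, so all character sums of $f$ equal $\pm q$. Thus $R=(f(x+y)/q)_{x,y}$ is flat.

Let $\gamma\le1/(5r)$, $u\in\cS(m^\gamma,\gamma\sqrt m)$ and $w=\|u\|^2\le1/\varepsilon$. Put $c=u/\sqrt m$. A uniformly chosen entry of $Ru$ is $X=\sum_ac_af(x+a)$. Let $Y$ be the sum of independent signs with the coefficients $c_a$. For $p\le r$, expansion gives
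\[
|\Ex X^p-\Ex Y^p|\le m^{-1/5}\Big(\sum_a|c_a|\Big)^p\le m^{-1/5}(m^\gamma/\varepsilon)^{r/2}=o(1).
\]
Since $|c_a|\le\gamma$, the first $r$ moments of $Y$ are within $\kappa/2$ of those of $\sqrt wZ$ if $\gamma$ is small enough. Hence $\av{\psi_v(Ru)}\le\Ex\,\psi(\sqrt{v+w}\,Z)+\varepsilon\le\Gamma(\psi)+\varepsilon$.
\end{proof}

\subsection{Increasing the density of the support}
Suppose that the coordinates are divided into cells. Let $\cT(N,B)$ be the set of vectors $w$ with $\|w\|_\infty\le B$ whose support, after the removal of at most $N$ {\it exceptional} coordinates, meets each cell at most twice. One weave takes us from $\cS$ to $\cT$, and a second one takes us back to $\cS$ with a larger density.

\begin{lemma}\label{lem:spread}
Let $\rho>0$ be sufficiently small in terms of $\varepsilon$ and $\Psi$. Let $l$ be a power of $2$ and $N$ an integer with $l,N\ge\rho^{-6}$, $2N\le m$ and $\log(lm/N)\le1/\rho$. If a flat matrix $R$ of order $m$ is $\theta$-good on $\cS(2N,B\sqrt l)$, then some flat matrix of order $lm$ is $(\theta+O(\rho))$-good on $\cT(N,B)$, with cells of size $l$.
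\end{lemma}
\begin{proof}
Put $n=lm$ and $V=A\otimes I_m$, where $A$ is flat of order $l$. We show that $(I_l\otimes R)DV$ works for some diagonal sign matrix $D$.

Let $w\in\cT(N,B)$ with $\|w\|^2\le1/\varepsilon$, rounded to $\rho\Z$. List first the cells containing an exceptional coordinate, and then the other cells in decreasing order of the sum of squares of $w$ on them. Let $w^0$ be the restriction of $w$ to the first $2N$ cells. For $i\ge1$ with $2^iN<m$, let $w^i$ be its restriction to the cells with positions in $(2^iN,2^{i+1}N]$. There are at most $2/\rho$ such $i$.

For $i\ge1$, a cell in the $i$th group contains at most two nonzero entries and is preceded by at least $2^{i-1}N$ nonexceptional cells. Its sum of squares is therefore at most $n/(\varepsilon2^{i-1}N)$, and
\[
\|Vw^i\|_\infty^2\le T_i^2:=\frac{4n}{\varepsilon l2^iN}.
\]
Apply Lemma~\ref{lem:sign} with $\lambda=\rho^2$ to the disjointly supported vectors $z=V(w^0+\cdots+w^{i-1})$ and $z'=Vw^i$. The vector $w^0+\cdots+w^i$ has at most $5\cdot2^iN$ nonzero entries. By Lemma~\ref{lem:count}, only $\exp(O(2^iN/\rho))$ pairs $(z,z')$ arise as $w$ varies. The probability that one of them violates the inequality of Lemma~\ref{lem:sign} is at most
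\[
\exp\big(O(2^iN/\rho)+O(l/\rho)-\varepsilon^2\rho^4l2^iN/64\big)\le\exp(-2^iN),
\]
because $l,N\ge\rho^{-6}$. So some $D$ satisfies all these inequalities, for all $i$. Adding them gives
\[
\Delta^\ast(DVw)\le\Delta^\ast(DVw^0)+4\rho+\sum_{i\ge1}2\varepsilon^{-3/2}(2^iN)^{-1/2}\le\Delta^\ast(DVw^0)+O(\rho).
\]
Each part of $DVw^0$ lies in $\cS(2N,B\sqrt l)$, so $\Delta^\ast(DVw^0)\le\theta$.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $R$ be a flat matrix of order $m$ that is $\theta$-good on $\cT(N,B\sqrt k)$, with cells of size $l$, where $k$ is a power of $2$. Suppose that $\rho>0$ and
\[
N'\le\rho^3k^2N,\qquad N'\le\frac m{25k^4l^2}.
\]
Then some flat matrix of order $km$ is $(\theta+O(\rho))$-good on $\cS(N',B)$.
\end{lemma}
\begin{proof}
Take independent uniform permutations $\pi_1,\ldots,\pi_k$ of $\{1,\ldots,m\}$, and let $P_b$ be the matrix moving the coordinate $a$ to $\pi_b(a)$. Form a bipartite graph whose left vertices are $1,\ldots,m$ and whose right vertices are the pairs $(b,F)$, where $F$ is a cell of $\R^m$. Regard the coordinate $(b,a)$ of $\R^{km}$ as an edge joining $a$ to the vertex $(b,F)$ with $\pi_b(a)\in F$. The probability that some $s\le kN'$ vertices span at least $2s$ edges is at most
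\[
\sum_{1\le s\le kN'}\binom{2km}s\binom{ks}{2s}\Big(\frac{sl}m\Big)^{2s}\le\sum_{1\le s\le kN'}\Big(\frac{e^3k^3l^2s}{2m}\Big)^s<1.
\]
Fix permutations for which this does not happen. Then any $f\le kN'$ edges meet at least $f/2$ vertices. By Hall's theorem, in any set of at most $kN'$ edges we can assign each edge to one of its ends so that no vertex receives more than two.

Let $A$ be flat of order $k$ and $U=\diag(RP_1,\ldots,RP_k)(A\otimes I_m)$. Let $u\in\cS(N',B)$ with $\|u\|^2\le1/\varepsilon$. The vector $z=(A\otimes I_m)u$ has at most $kN'$ nonzero entries, which we assign as above. Call a left vertex $a$ {\it heavy} if more than $\rho^2k$ of the entries $u_{(b,a)}$ are nonzero. Write $z=z^1+z^2+z^3$, according to whether an entry is assigned to a right vertex, to a heavy left vertex, or to another left vertex.

If $a$ is not heavy, the Cauchy--Schwarz inequality gives $z_{(b,a)}^2\le\rho^2\sum_{b'}u_{(b',a)}^2$. Hence $\|z^3\|^2\le2\rho^2/\varepsilon$. The vector $z^2$ has at most $2N'/(\rho^2k)\le2\rho kN$ nonzero entries. So $P_b(z^1+z^2)_b\in\cT(N,B\sqrt k)$ for all but $2\rho k$ values of $b$. Therefore $\Delta(U,u)\le\theta+2\rho+\rho\sqrt{2/\varepsilon}$.
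\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Fix an even integer $M\ge\max(20,19/\gamma)$. Let $j_0\ge12$ be large in terms of $\varepsilon$, $\Psi$ and $M$, and put $\delta=2^{-6Mj_0}$. For $j\ge j_0$ set
\[
\rho_j=2^{-j},\qquad l_j=2^{6j},\qquad k_j=2^{Mj}.
\]
Starting from $n_{j_0}=n$ and $\delta_{j_0}=\delta$, define
\[
n_{j+1}=\frac{n_j}{k_jl_j},\quad\delta_{j+1}=2^{-(M-10)j}\delta_j,\quad N_j=\delta_jn_j,\quad B_j=B\sqrt{n/n_j}.
\]
By induction, $\delta_j\le2^{-6Mj}$. The ratio of consecutive partial sums of $j_0+(j_0+1)+\cdots$ tends to $1$. So for large $n$ there is $j_1$ such that $s=\sum_{j_0\le j<j_1}j$ satisfies
\[
(2M+14)s\le\log_2n\le(2M+15)s.
\]
Then $n_{j_1}$ is a power of $4$ between $2^{(M+8)s}$ and $2^{(M+9)s}$, and
\[
\delta2^{18s}\le N_{j_1}\le2^{19s}\le n_{j_1}^\gamma,\qquad B_{j_1}^2\le B^22^{-2s}n_{j_1}.
\]
For large $n$, Lemma~\ref{lem:base} gives a flat matrix of order $n_{j_1}$ that is $\varepsilon$-good on $\cS(N_{j_1},B_{j_1})$.

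Let $j_0\le j<j_1$, and suppose that a flat matrix of order $n_{j+1}$ is $\theta$-good on $\cS(N_{j+1},B_{j+1})$. Apply Lemma~\ref{lem:spread} with $\rho_j$, $l_j$, $N=N_{j+1}/2$ and the bound $B_j\sqrt{k_j}$. This is allowed because $N\ge N_{j_1}/2\ge2^{6j_1}$ for large $n$, and $\log(2l_j/\delta_{j+1})=O(Mj^2)\le2^j$. Then apply Lemma~\ref{lem:hall} with $m=l_jn_{j+1}$, $k=k_j$ and $N'=N_j$. Its hypotheses hold because
\[
N_j=2\rho_j^4k_j^2N\le\rho_j^3k_j^2N,\qquad\delta_j\le2^{-6Mj}\le\frac1{25k_j^5l_j^2}.
\]
We obtain a flat matrix of order $n_j$ that is $(\theta+O(2^{-j}))$-good on $\cS(N_j,B_j)$. At $j=j_0$ the accumulated bound is $\varepsilon+O(2^{-j_0})\le2\varepsilon$.
\end{proof}

Finally, the conclusion survives any bounded amount of further weaving, with a density that does not depend on that amount.

\begin{proposition}\label{prop:stable}
There is $\delta'>0$ with the following property. Fix $k_0$ and $B$. For every sufficiently large power $m$ of $4$, there is a flat matrix $R$ of order $m$ such that, if $k\le k_0$ and $V$ is orthogonal of order $n=km$ with $\|Vu\|_\infty\le\sqrt{k_0}\|u\|_\infty$ for all $u$, then $(I_k\otimes R)DV$ is $7\varepsilon$-good on $\cS(\delta'n,B)$ with probability $1-o(1)$. Here $D$ is a uniform diagonal sign matrix, and the error term is uniform in $V$.
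\end{proposition}
\begin{proof}
Take $R$ to be $2\varepsilon$-good on $\cS(\delta m,B\sqrt{k_0})$. Let $u\in\cS(\delta'n,B)$ with $\|u\|^2\le1/\varepsilon$, rounded to $\varepsilon\Z$. Write $Vu=z+z'$, where $z$ consists of the entries of absolute value greater than $T=1/(\varepsilon\sqrt\delta)$. There are at most $\varepsilon\delta n$ of these. So all but $\varepsilon k$ parts of $Dz$ lie in $\cS(\delta m,B\sqrt{k_0})$, and $\Delta^\ast(Dz)\le3\varepsilon$. By Lemma~\ref{lem:sign} with $\lambda=\varepsilon$, we have $\Delta^\ast(DVu)\le6\varepsilon$ except with probability $(2|\Psi|/\varepsilon^2)^{k_0}\exp(-\varepsilon^5\delta n/16)$. By Lemma~\ref{lem:count}, there are at most $(6/(\varepsilon^3\delta'))^{2\delta'n}$ vectors $u$. This is at most $\exp(\varepsilon^5\delta n/32)$ if $\delta'$ is small in terms of $\varepsilon$ and $\delta$.
\end{proof}

\section{Construction of Hadamard matrices that are far from regular}\label{sec:tree}
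We deduce Theorem~\ref{thm:main1} from the following finite version.

\begin{proposition}\label{prop:finite}
Let $h$ be the order of an Hadamard matrix, let $\xi>0$, and let $\Phi$ be a finite set of smooth functions, each constant outside a bounded interval. For all sufficiently large $t$, there is a flat matrix $U$ of order $n=2^th$ such that
\[
\av{\varphi(Ux)}\le\log2+\log\Gamma(e^\varphi)+4\xi\qquad(\varphi\in\Phi,\ x\in\{\pm1\}^n).
\]
\end{proposition}

Adding a constant to $\varphi$ changes both sides equally. So we may assume that $\Psi=\{e^\varphi:\varphi\in\Phi\}$ satisfies the conditions of Section~\ref{sec:basic}. Let $\Lambda$ be a common Lipschitz constant for $\Phi$, and put
\[
c=\min_{\psi\in\Psi}\Gamma(\psi)>0,\qquad C=1+\xi^{-1}\log(1/c).
\]
Choose $0<\varepsilon<1$ with $(7+2C)\varepsilon\le c\xi/2$, and let $\delta'$ be given by Proposition~\ref{prop:stable}. For $\psi\in\Psi$, write $\Pi_\psi(y)=\prod_i\psi(y_i)$.

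\subsection{Vectors with a nearly Gaussian distribution}
Closeness in the weak topology says nothing about a sparse set of large entries. Section~\ref{sec:basic} allows us to control those entries.

\begin{lemma}\label{lem:cut}
There is a weakly open set $\cN$ of laws on $\R$, containing the normal laws $N(0,v)$ for $0\le v\le C$, such that the following holds for all large $n$ and all $B$. Let $U$ be $7\varepsilon$-good on $\cS(\delta'n,B)$, and let $u\in\R^n$ satisfy $\|u\|^2\le C$, $\|u\|_\infty\le B$ and $\mu_u\in\cN$. Then, for a uniform signed permutation matrix $P$ and every $\psi\in\Psi$,
\[
\Ex\,\Pi_\psi(UPu)\le(\Gamma(\psi)e^\xi)^n.
\]
\end{lemma}
\begin{proof}
Choose $0<\kappa\le\min(\delta',1)$ with $3\Lambda\kappa+2\kappa\log(6C/\kappa^3)\le\xi/4$. For $T>0$, consider the laws of those $X$ for which $\Pr(|X|>T)<\kappa$ and the law of $X1_{\{|X|\le T\}}$ has $W_2$-distance less than $\kappa$ from some $N(0,v)$ with $v\le C$. Let $\cN$ be the interior of this set of laws. The truncation is bounded, and it is continuous almost everywhere for each $N(0,v)$. Hence $\cN$ contains the required normal laws if $T$ is large.

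Write $u=a+w$, where $a$ consists of the entries of absolute value greater than $T$. Choose $v\le C$ with $W_2(\mu_w,N(0,v))<\kappa$. Let $g\in\R^n$ have independent $N(0,v)$ entries and be independent of $P$. For large $n$, uniformly in $v\le C$, the event $\Omega$ that $W_2(\mu_g,N(0,v))\le\kappa$ has probability at least $1/2$. On $\Omega$, \eqref{eq:sort} gives a signed permutation matrix $P_0=P_0(g)$ with $\|P_0w-g\|\le2\kappa$. Rounding $PP_0a$ to $\kappa\Z$, we find that $PP_0u$ is within $3\kappa$ of $Pg+a'$ for some $a'$ in
\[
{\mathcal A}=\{a'\in(\kappa\Z)^n\cap\cS(\kappa n,B):\|a'\|^2\le C\}.
\]
Given $g$, the matrix $PP_0$ is uniform. Also, $UPg$ has independent $N(0,v)$ entries. Therefore
\begin{align*}
\tfrac12\,\Ex\,\Pi_\psi(UPu)&\le\Ex\big[1_\Omega\,\Pi_\psi(UPP_0u)\big]\\
&\le e^{3\Lambda\kappa n}\sum_{a'\in{\mathcal A}}\Ex\,\Pi_\psi(UPg+Ua')
=e^{3\Lambda\kappa n}\sum_{a'\in{\mathcal A}}\prod_i\psi_v((Ua')_i).
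\end{align*}
By the inequality of arithmetic and geometric means, each product is at most
\[
\av{\psi_v(Ua')}^n\le(\Gamma(\psi)+7\varepsilon+2C\varepsilon)^n\le(\Gamma(\psi)e^{\xi/2})^n.
\]
Since $|{\mathcal A}|\le(6C/\kappa^3)^{2\kappa n}$ by Lemma~\ref{lem:count}, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:clt}
There are $d_0\ge1$ and $\rho_0>0$ with the following property. For every symmetric law $\mu$ with second moment at most $C$, there is $d$ with $1\le d\le d_0$ such that all laws within total variation distance $\rho_0$ of $\mu^{(d)}$ belong to $\cN$.
\end{lemma}
\begin{proof}
For each $\mu$, the central limit theorem gives $d$ with $\mu^{(d)}\in\cN$. The map $\mu\mapsto\mu^{(d)}$ is weakly continuous, and the Prokhorov distance is at most the total variation distance. So this $d$ and some positive radius work throughout a weak neighborhood of $\mu$. The laws in question form a weakly compact set, and we take a finite subcover.
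\end{proof}

\subsection{The random recursion}
\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Put
\[
\rho=2^{-d_0}\rho_0,\qquad\alpha=2^{-d_0-1}\rho^2,\qquad L=\lceil2\alpha^{-1}\log(1/c)\rceil,\qquad\ell=Ld_0.
\]
These constants do not depend on $t$. Write $n=h'2^\ell m$, where $h'\in\{h,2h\}$ and $m$ is a power of $4$. Let $R$ be given by Proposition~\ref{prop:stable} for $k_0=2^\ell$ and $B=(2^{\ell+1}h)^{1/2}$. Define random flat matrices $U_j$ of orders $m_j=2^jm$, $0\le j\le\ell$, by
\[
U_0=RP,\qquad U_{j+1}=\diag(U_j',U_j'')(A_2\otimes I_{m_j})P.
\]
Here $U_j',U_j''$ are independent copies of $U_j$, and each $P$ is a new independent uniform signed permutation matrix. The construction of $U_j$ is indexed by a binary tree of height $j$.

Let $\cG_j$ be the event that every copy of $U_i$, $0\le i\le j$, in this tree is $7\varepsilon$-good on $\cS(\delta'm_i,B)$. This event does not depend on the factor $P$ at the root. The signs at the leaves allow us to write $U_i=(I_{2^i}\otimes R)DV$ as in Proposition~\ref{prop:stable}, with $D$ independent of $V$. The number of nodes is bounded, so $\Pr(\cG_\ell)=1-o(1)$.

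Call $u\in\R^{m_j}$ {\it admissible} if its entries belong to $\{s/\sqrt K:s\in\Z,\ |s|\le K\}$, where $K=h'2^{\ell-j}$. Such a vector has $\|u\|_\infty\le B$, and its number of distinct entries is bounded independently of $t$. For $j\ge1$, both parts of $(A_2\otimes I)Pu$ are again admissible. Fix $\psi\in\Psi$, and normalize by setting
\[
F_j(u)=\big(\Gamma(\psi)e^{\xi\|u\|^2}\big)^{-m_j}\,\Ex\big[1_{\cG_j}\Pi_\psi(U_ju)\big].
\]
Since $\psi\le1$, we always have $F_j(u)\le c^{-m_j}$, and $F_j(u)\le1$ if $\|u\|^2\ge C$. Together with Lemma~\ref{lem:cut}, applied to the factor $P$ at the root, this gives, for admissible $u$,
\begin{equation}\label{eq:cut}
F_j(u)\le e^{\xi m_j}\qquad\mbox{if }\mu_u\in\cN\mbox{ or }\|u\|^2\ge C.
\end{equation}
The first $d$ levels of the tree transform $u$ orthogonally into $2^d$ admissible vectors $u^1,\ldots,u^{2^d}$. These are the inputs of independent copies of $U_{j-d}$. As the sum of squares is conserved,
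\begin{equation}\label{eq:rec}
F_j(u)\le\Ex\prod_{b=1}^{2^d}F_{j-d}(u^b).
\end{equation}

Put $\beta_i=\max(2\xi,\log(1/c)-i\alpha/2)$. We claim that for large $t$,
\begin{equation}\label{eq:ind}
F_j(u)\le e^{\beta_im_j}\qquad(0\le i\le L,\ \ id_0\le j\le\ell,\ \ u\mbox{ admissible}).
\end{equation}
This is clear for $i=0$. Assume it for $i$, and let $j\ge(i+1)d_0$. By \eqref{eq:cut}, we may suppose that $\|u\|^2\le C$. Choose $d$ for $\mu_u$ by Lemma~\ref{lem:clt}. Apply Lemma~\ref{lem:types} at each node of the first $d$ levels, conditionally on its input. These nodes have order at least $2^{-d_0}m_j$, so the total probability of failure is at most $e^{-\alpha m_j}$ for large $t$. The map $\mu\mapsto\mu^{(1)}$ at most doubles total variation distances. Hence, if there is no failure, every $\mu_{u^b}$ is within $2^d\rho\le\rho_0$ of $\mu_u^{(d)}$, and so lies in $\cN$. In \eqref{eq:rec} we use \eqref{eq:cut} in this case, and the induction hypothesis otherwise. This yields
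\[
F_j(u)\le e^{\xi m_j}+e^{(\beta_i-\alpha)m_j}\le e^{\beta_{i+1}m_j}
\]
for large $t$, which proves \eqref{eq:ind}. In particular, $F_\ell(u)\le e^{2\xi m_\ell}$.

Now weave $h'$ independent copies of $U_\ell$ with a flat matrix $A$ of order $h'$, and call the result $U$. Let $\cG$ be the event that all the copies satisfy $\cG_\ell$. For $x\in\{\pm1\}^n$, the parts of $(A\otimes I)x$ are admissible and $\|x\|=1$. Thus $\Ex[1_\cG\Pi_\psi(Ux)]\le(\Gamma(\psi)e^{3\xi})^n$. Since $\Pr(\cG)\ge1/2$, some outcome satisfies
\[
\sum_{\psi\in\Psi}\ \sum_{x\in\{\pm1\}^n}\frac{\Pi_\psi(Ux)}{(2\Gamma(\psi)e^{3\xi})^n}\le2|\Psi|.
\]
Each term is at most $2|\Psi|$, and taking logarithms proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Consider the continuous functions that are constant outside a bounded interval. They have a countable, uniformly dense subset consisting of smooth functions. Apply Proposition~\ref{prop:finite} to longer and longer initial segments of this subset, letting $\xi$ tend slowly to $0$, and put $H_t=\sqrt n\,U$. Both sides of \eqref{eq:main} are $1$-Lipschitz in $\varphi$ for the uniform norm, so \eqref{eq:main} holds for all the functions considered.

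For a general bounded continuous $\varphi$, take such a function $\varphi'\le\varphi$ that agrees with $\varphi$ on $[-T,T]$ and satisfies $\varphi'\ge\inf\varphi$. Then $\Gamma(e^{\varphi'})\le\Gamma(e^\varphi)$. By \eqref{eq:pars}, the left sides of \eqref{eq:main} for $\varphi$ and $\varphi'$ differ by at most $2T^{-2}\sup|\varphi|$. Let $T\to\infty$.
\end{proof}

\subsection{Row sums and excess}
\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $y=H{\bf 1}/\sqrt n$, so that $\|y\|=1$. For an even function $\varphi$, Theorem~\ref{thm:main1} gives $\av{\varphi(y)}\le\log(2\Gamma(e^\varphi))+o(1)$, uniformly in $H$. For every $v>0$, the density of $|\sqrt vZ|$ at $s>0$ is at most $\sqrt{2/(\pi e)}/s$.

(1) Fewer than $\varepsilon n$ entries satisfy $|y_i|>\varepsilon^{-1/2}$. Cover $[\varepsilon,\varepsilon^{-1/2}]$ by finitely many subintervals $I$ of length at most $w$. For each, take an even continuous $\varphi$ with values in $[0,2/\varepsilon]$, equal to $2/\varepsilon$ on $\pm I$ and to $0$ at distance more than $w$ from $\pm I$. If $w$ is small, the density bound gives $\Gamma(e^\varphi)\le2$. So the proportion of $i$ with $|y_i|\in I$ is at most $\varepsilon\log2+o(1)$.

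(2) Take an even continuous $\varphi$ with $0\le\varphi(s)\le2s^2$, equal to $2s^2$ for $|s|\le1.3$ and to $0$ for $|s|\ge1.3+w$. We have
\[
1+\sqrt{\frac2{\pi e}}\int_0^{1.3}\frac{e^{2s^2}-1}s\,ds=1+\frac1{\sqrt{2\pi e}}\sum_{k\ge1}\frac{3.38^k}{k\cdot k!}<1+0.242\cdot11.05<3.68.
\]
Hence $\Gamma(e^\varphi)<3.68$ for small $w$. If $\|y\|_\infty\le1.3$, then $2=\av{\varphi(y)}\le\log7.36+o(1)$. This is impossible for large $t$, because $e^2>7.38$.

(3) Put $a=4/\sqrt{15}$ and $\varphi(s)=\max\{-\frac{15}2(|s|-a)^2,\log w\}$ with $w>0$. A Gaussian integral gives
\[
\Ex\exp\Big(-\frac{15}2(\sqrt vZ\pm a)^2\Big)=\frac{e^{-8/(1+15v)}}{\sqrt{1+15v}}\le\frac{e^{-1/2}}4,
\]
with equality at $v=1$. Thus $2\Gamma(e^\varphi)\le e^{-1/2}+2w$. Letting $w\to0$, we obtain
\[
-\frac{15}2\big(1-2a\av{|y|}+a^2\big)\le-\frac12+o(1),
\]
that is, $\av{|y|}\le1/a+o(1)$. Finally, $E(H)\le n^{3/2}\av{|y|}$.
\end{proof}

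\section{Row sums of Hadamard matrices obtained from quadratic residues}\label{sec:paley}
In this section we prove Theorem~\ref{thm:main3}. Write ${\rm e}(\theta)=e^{2\pi i\theta}$. We call $k=(k_0,\ldots,k_r)\in\Z^{r+1}$ {\it simple} if $(k_1,\ldots,k_r)\ne0$ and the last nonzero coordinate of $k$ is $\pm1$. For multiplicative characters $\chi_0,\ldots,\chi_r$, put $\chi^k=\prod_i\chi_i^{k_i}$.

\subsection{Jacobi sums with prescribed arguments}
\begin{lemma}\label{lem:phase}
Let $K=-K$ be a finite set of simple vectors, and let $\tau$ be a function on $K$ with $|\tau(k)|=1$ and $\tau(-k)=\overline{\tau(k)}$. One can choose characters $\chi_0,\ldots,\chi_r$ of each $\F_q$ so that, as $q\to\infty$, we have $J(\chi^k)\to\tau(k)$ for $k\in K$, and $\chi^k\notin\{1,\eta\}$ eventually for each fixed $k\ne0$.
\end{lemma}
\begin{proof}
Let $\omega_1,\ldots,\omega_p$ be characters with $\omega_i/\omega_j\notin\{1,\eta\}$ for $i\ne j$. By \eqref{eq:jac}, a nontrivial Laurent monomial in $J(\chi\omega_1),\ldots,J(\chi\omega_p)$ is a constant of modulus $q^{-s}$ times a product as in Theorem~\ref{thm:katz}, apart from boundedly many $\chi$. Its average over $\chi$ is therefore $O(q^{-1/2})$, uniformly in the $\omega_i$. By Weyl's criterion, these $p$-tuples become equidistributed on the torus.

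Fix a tolerance and an integer $N$ with $K\subseteq[-N/2,N/2]^{r+1}$. We choose $\chi_0,\ldots,\chi_r$ in turn. At step $i$ we require that $\chi^k\notin\{1,\eta\}$ for all $k\in[-N,N]^{r+1}$ whose last nonzero coordinate is $k_i$. This excludes boundedly many $\chi_i$, since the character group is cyclic. We also require that $J(\chi^k)$ be within the tolerance of $\tau(k)$ for those $k\in K$ whose last nonzero coordinate is $k_i=1$. These $\chi^k$ have the form $\chi_i\omega_j$, with the $\omega_j$ as above by the earlier steps. So a positive proportion of all $\chi_i$ qualify when $q$ is large. The remaining $k\in K$ are covered by conjugation. Finally, let $N\to\infty$ and let the tolerance tend to $0$, both slowly with $q$.
\end{proof}

\subsection{Construction of the sign vectors}
\begin{lemma}\label{lem:chirp}
Let $a\in L^2[0,1)$ be nonnegative with norm $1$, and let $\varepsilon>0$. For some $r$ there are real trigonometric polynomials $X,Y$ in $\theta_0,\ldots,\theta_r$, having only simple frequencies, such that $|\widehat X(k)|=|\widehat Y(k)|$ for all $k$, and such that $|X|-1$ and $|Y|-a(\theta_0)$ have $L^2$-norm less than $\varepsilon$.
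\end{lemma}
\begin{proof}
We may assume that $a$ is a step function. Put $g(\theta)=\int_0^\theta\int_0^sa(u)^2\,du\,ds$ and $f_\lambda=a\,{\rm e}(\lambda g)$, where $\lambda$ is a positive integer. For almost every $s\in(0,1)$, the equation $g'=s$ has a unique solution, and it is interior to a step on which $g''=a^2>0$. By stationary phase, $p_\lambda(s):=\sqrt\lambda\,|\widehat{f_\lambda}(\lfloor\lambda s\rfloor)|\to1$ for these $s$. By Parseval's identity, $p_\lambda$ has norm $1$ in $L^2(\R)$. Its squared distance from $1_{[0,1)}$ is $2-2\int_0^1p_\lambda$, which tends to $0$ by Fatou's lemma. Thus
\begin{equation}\label{eq:chirp}
\sum_{j\in\Z}\Big(|\widehat{f_\lambda}(j)|-\lambda^{-1/2}1_{[0,\lambda)}(j)\Big)^2\to0\qquad(\lambda\to\infty).
\end{equation}
This also applies to the constant function $1$ in place of $a$, with phase $g_0(\theta)=\theta^2/2$.

Define trigonometric polynomials by $w_0=0$ and
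\[
w_i=w_{i-1}+\tfrac12(1-w_{i-1}^2)\cos2\pi\theta_i.
\]
Then $|w_i|\le1$. The numbers $b_i=\int(1-w_i^2)$ satisfy $b_i\le b_{i-1}-b_{i-1}^2/8$, so they tend to $0$. Fix $r$ such that $|w_r|$ is within $\varepsilon/2$ of $1$ in $L^2$. By construction, the last nonzero coordinate of each frequency $(k_1,\ldots,k_r)$ of $w_r$ is $\pm1$. Moreover $k_1+\cdots+k_r$ is odd, since $w_r$ changes sign when $1/2$ is added to every variable. Put
\begin{align*}
X^\circ&=w_r(\theta_1+\lambda g_0(\theta_0),\ldots,\theta_r+\lambda g_0(\theta_0)),\\
Y^\circ&=a(\theta_0)\,w_r(\theta_1+\lambda g(\theta_0),\ldots,\theta_r+\lambda g(\theta_0)).
\end{align*}
Then $|X^\circ|$ and $|Y^\circ|$ are within $\varepsilon/2$ of $1$ and $a(\theta_0)$, respectively. The Fourier coefficients of $X^\circ$ and $Y^\circ$ at $k$ are $\widehat{w_r}(k_1,\ldots,k_r)$ times the $k_0$th coefficients of ${\rm e}(\lambda'g_0)$ and $a\,{\rm e}(\lambda'g)$, where $\lambda'=\lambda(k_1+\cdots+k_r)$. By \eqref{eq:chirp} and its complex conjugate, $|\widehat{X^\circ}|-|\widehat{Y^\circ}|\to0$ in $\ell^2$. Take $\lambda$ large, truncate both series to a large symmetric box, and at each frequency reduce the larger modulus to the smaller one. This gives $X$ and $Y$.
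\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Choose a function $a\ge0$ of period $1/2$ whose distribution on $[0,1)$ is $\nu$, and fix $\varepsilon>0$.

Suppose first that $q\equiv3\pmod4$. Take $X,Y$ from Lemma~\ref{lem:chirp}, and apply Lemma~\ref{lem:phase} with $\tau=\widehat Y/\widehat X$ on the support of $\widehat X$. Define real vectors indexed by $\F_q$ by
\[
x=\sum_k\widehat X(k)\chi^k,\qquad y=\sum_k\widehat Y(k)\chi^k.
\]
By \eqref{eq:jac}, $\|Sx-\eta y\|\to0$. By Weyl's criterion, the points $(\chi_0(b),\ldots,\chi_r(b))$, $b\in\F_q^\ast$, become equidistributed on the torus. So the empirical laws of $x$ and $y$ converge to the laws of $X$ and $Y$. Let $\tilde x\in\{\pm1\}^q$ be a vector of signs of $x$. Then $\|\tilde x-x\|\le\varepsilon+o(1)$, whence $\|S\tilde x-\eta y\|\le\varepsilon+o(1)$. Multiply the last $q$ columns of the Paley matrix by the entries of $\tilde x$. Apart from the first row, the row sums become $\pm\sqrt q\,(S\tilde x)_b+O(1)$. Now negate the rows with negative sum. The empirical law of the $r_i/\sqrt n$ is then within $2\varepsilon+o(1)$ of $\nu$ in the bounded Lipschitz metric.

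For $q\equiv1\pmod4$, apply Lemma~\ref{lem:chirp} to $\sqrt2\,a1_{[0,1/2)}$ and to $\sqrt2\,a1_{[1/2,1)}$. Write the resulting pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ in sets of variables that have only $\theta_0$ in common. Their sets of frequencies are then disjoint, so one application of Lemma~\ref{lem:phase} serves both. As before, we obtain sign vectors $\tilde x_1,\tilde x_2$, which we use on the last two blocks of columns. Apart from the first two rows, the row sums become $\sqrt q\,(S\tilde x_1\pm S\tilde x_2)_b+O(1)$. Both functions $|Y_1\pm Y_2|/\sqrt2$ are within $O(\varepsilon)$ of $a(\theta_0)$ in $L^2$, and $n=2q+2$. After negating rows, the empirical law is within $O(\varepsilon)+o(1)$ of $\nu$.

Letting $\varepsilon\to0$ slowly proves the first assertion. The second moments are bounded, so the means converge as well. Taking for $\nu$ the point mass at $1$ gives the assertion on the excess.
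\end{proof}

\section{Open problems}
We have shown that the Paley matrices admit all limiting distributions of row sums with second moment $1$, whereas the matrices $H_t$ are subject to \eqref{eq:main}. We close with three questions that our methods do not answer. First, we have not shown that the constants in Theorem~\ref{thm:main2} are best possible.

\begin{problem}
Determine the limit inferior of $E^\ast(H)/n^{3/2}$ over Hadamard matrices of growing order. Is it equal to the corresponding quantity for Haar random orthogonal matrices?
\end{problem}

Our construction is probabilistic, and it takes effect only in very large orders.

\begin{problem}
Find an explicit family of Hadamard matrices satisfying \eqref{eq:main}.
\end{problem}

Finally, by Theorem~\ref{thm:main3}, no obstruction to regularity of a Paley matrix can be seen in the limiting distribution of its row sums. The following weak form of \cite[Problem~7.2]{HMS} remains.

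\begin{problem}
Are infinitely many Paley matrices equivalent to regular Hadamard matrices?
\end{problem}

\end{document}
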